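\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prp}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}{Definition}
\newtheorem{rem}{Remark}
\newtheorem{ex}{Example}

\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Quot}{\operatorname{Quot}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Ann}{\operatorname{Ann}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\length}{\operatorname{length}}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\SL}{{\rm SL}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\Q}{{\mathcal Q}}
\newcommand{\T}{{\mathcal T}}
\newcommand{\OO}{{\mathcal O}}
\renewcommand{\labelenumi}{(\roman{enumi})}

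\title[Quasi-Canonical Modules]{Relative Invariants, Differents and Quasi-Canonical Modules for Actions of Affine Group Schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{13A50, 14L30 (primary), 13C20, 13H10, 14L15 (secondary)}

\begin{document}

\begin{abstract}
Let an affine group scheme $G$ of finite type over any field act on a normal affine domain $A$. We attach a ``different'' to the action and use it to describe the quasi-canonical module of $R=A^G$, whenever every invariant rational function is a quotient of invariants. For factorial $A$ this gives a quasi-Gorenstein criterion in terms of one $1$-cocycle. It extends a theorem of Fleischmann and Woodcock from finite groups to groups of any dimension, with no condition on the stabilizers.

For linear actions of group schemes with finitely many characters we prove that $a(R)\le-{\rm trdeg}\,R$ and determine all cases of equality. The finite case answers a question of Hashimoto. We show that the bound fails for $\GL_2$ in every positive characteristic.
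\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Let $k$ be a field, $A$ a finitely generated normal domain over $k$, and $G$ an affine group scheme of finite type over $k$, acting on $A$ with ring of invariants $R:=A^G$. If $A=\Sym(V^*)$ and $G\subseteq\GL(V)$ is a finite group without pseudo-reflections, then $R$ is quasi-Gorenstein exactly when $G\subseteq \SL(V)$. This is due to Watanabe \cite{Wat} in the non-modular case; for the modular case see Broer \cite{Broer} and Braun \cite{Braun}. Fleischmann and Woodcock allowed reflections and non-linear actions:

\begin{thm}[\cite{FW}]\label{FWthm}
Let $A$ be factorial, with unit group $U(A)=U(k)$ and with $\Quot(A)$ separable over $k$, and let $G$ be a finite group. Let $\chi_A$ and $\chi_{A,R}$ be the cocycles by which $G$ acts on generators of the quasi-canonical module $\omega_A$ and of the inverse Dedekind different. Put $\chi:=\chi_A\chi_{A,R}^{-1}$. Then $\omega_R$ is isomorphic to the module of relative invariants $A_{\chi^{-1}}$, its ideal class corresponds to $[\chi]\in H^1(G,U(k))$, and $R$ is quasi-Gorenstein if and only if $[\chi]=1$.
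\end{thm}

For groups of positive dimension two results of this kind are known. Knop \cite{Knop} described the canonical module of a ring of invariants in characteristic zero. Hashimoto \cite{Has1} treated group schemes in any characteristic, provided the action is a principal bundle outside codimension two. His hypothesis is the analogue of the absence of reflections, so his theorem does not contain Theorem \ref{FWthm}. For finite linearly reductive group schemes, ramification is taken into account by a formula of Brion \cite{Brion2}.

We give one formula for all $G$ and all $k$. The group need not be finite, smooth or reductive, the stabilizers may be non-reduced and of positive dimension, and $R$ need not be finitely generated. The shape of the formula is Knop's: $\omega_A$ is corrected by the group, by the generic stabilizer and by a divisor. In characteristic $p$ the last two corrections cannot be read off from Lie algebras. We obtain them from conormal modules of the graph of the action.

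We need some notation. Put $X:=\Spec A$, $n:=\dim X$ and $L:=\Quot(A)$. Let $K:=L^G$ be the field of invariant rational functions and $d$ its transcendence degree over $k$. For $P$ in the set $\Spec_1(A)$ of primes of height one put $O_P:=A_P\cap K$. This is a regular local ring of a variety with function field $K$ (Lemma \ref{valuation}). The canonical sheaf of that variety has stalks $\omega_{O_P}\subseteq\omega_K$, which do not depend on its choice. For perfect $k$ they are the modules of $d$-forms.

\begin{df}
Suppose that $K=\Quot(R)$. The \emph{quasi-canonical module} of $R$ is
$$\omega_R:=\bigcap_{Q\in\Spec_1(R)}\omega_{R_Q}\subseteq\omega_K$$
(each $R_Q$ is some $O_P$, by Lemma \ref{krull}). We call $R$ \emph{quasi-Gorenstein} if $\omega_R\cong R$. A prime $P\in\Spec_1(A)$ is \emph{exceptional} if ${\rm ht}(P\cap R)\ge2$, and $E$ denotes the set of these primes.
\end{df}

If $R$ is finitely generated, with Noether normalization $\F$, then $\omega_R\cong\Hom_\F(R,\F)$, as in \cite{FW}.

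\begin{df}
A \emph{$1$-cocycle} with values in $U(A)$ is a family of maps $\chi:G(k')\to U(k'\otimes A)$, natural in the $k$-algebra $k'$, with $\chi(gh)=\chi(g)\,g(\chi(h))$. The quotient of the group of cocycles by the coboundaries $g\mapsto g(u)/u$, $u\in U(A)$, is $H^1(G,U(A))$. The module $A_\chi$ of \emph{relative invariants} consists of the $a\in A$ with $g(a)=\chi(g)a$ for all $k'$ and all $g\in G(k')$.
\end{df}

Fix a closed embedding of $G$ in a smooth affine group $\tilde G$, for instance in some $\GL_m$, or in $G$ itself if $G$ is smooth. Let $\Gamma\subseteq X\times X$ be the schematic image of
$$\gamma:G\times X\to X\times X,\quad (g,x)\mapsto(gx,x).$$
Let $S\subseteq G\times X$ be the stabilizer scheme and $\bar S\subseteq S$ the schematic closure of its generic fibre $S_L$. Take the conormal sheaves of the three closed immersions
$$G\hookrightarrow\tilde G,\qquad \bar S\hookrightarrow\tilde G\times X,\qquad ({\rm pr}_1,\gamma):G\times X\hookrightarrow\tilde G\times\Gamma,$$
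and restrict them to $g=e$. This gives a $G$-module $N_G$ and finitely generated $(G,A)$-modules $N$ and $M$, respectively; here $G$ acts on $\tilde G$ by conjugation. Restriction to the diagonal $X\subseteq\Gamma$ induces an equivariant map
$$\mu:M\to N.$$
Its kernel and cokernel are torsion modules (Lemma \ref{mu}).

\begin{df}
The \emph{different of the action} is the divisorial fractional ideal $\D$ of $A$ whose valuation at $P\in\Spec_1(A)$ is
$$\delta_P:=\length(\ker\mu)_P-\length(\coker\mu)_P.$$
Let $\tilde{\mathfrak g}$ be the Lie algebra of $\tilde G$, and let $\det$ denote the reflexive hull of the top exterior power. We put $\lambda_G:=\det\tilde{\mathfrak g}^*\otimes(\det N_G)^{-1}$, $\lambda_{\rm st}:=\det\tilde{\mathfrak g}^*\otimes(\det N)^{-1}$ and
$$\omega_{A,G}:=(\omega_A\otimes\lambda_G^{-1}\otimes\lambda_{\rm st}\otimes\D)^{**}.$$
\end{df}

The one-dimensional module $\lambda_G$ is the fibre of $\omega_G$ at $e$, called the Knop character in \cite{Has2}. Note that $\omega_{A,G}$ is built from the equations of the action, without any knowledge of the invariants. Our main result is the following.

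\begin{thm}\label{main}
Let $k$, $A$ and $G$ be as in the first sentence of this paper.
\begin{enumerate}
\item There is a $G$-equivariant isomorphism $\iota:L\otimes_K\omega_K\to L\otimes_A\omega_{A,G}$ which maps $A_P\otimes_{O_P}\omega_{O_P}$ onto $(\omega_{A,G})_P$ for every $P\in\Spec_1(A)$. In particular $(\omega_{A,G})^G\cong\bigcap_P\omega_{O_P}$.
\item Suppose that $K=\Quot(R)$. Then $E$ is finite and
$$\omega_R\cong\Big(\bigcap_{P\notin E}(\omega_{A,G})_P\Big)^G.$$
The ring $R$ is quasi-Gorenstein if and only if one invariant element generates $(\omega_{A,G})_P$ for all $P\notin E$.
\item Suppose moreover that $A$ is factorial. Let $f\in A$ have exactly the exceptional primes as prime divisors. Let $\chi_A,\chi_G,\chi_{\rm st},\chi_\D$ be the cocycles of generators of $\omega_A,\lambda_G,\lambda_{\rm st},\D$, and put
$$\chi:=\chi_A\,\chi_G^{-1}\,\chi_{\rm st}\,\chi_\D.$$
Then $\omega_R\cong(A_f)_{\chi^{-1}}$. The embedding ${\rm ch}$ of the class group ${\mathcal C}_R$ into $H^1(G,U(A_f))$, given by Proposition \ref{ch}, sends ${\rm cl}(\omega_R)$ to $[\chi]$. Hence
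$$R\text{ is quasi-Gorenstein}\iff[\chi]=1\in H^1(G,U(A_f)).$$
\end{enumerate}
\end{thm}

\begin{rem}
For a finite group we have $K=\Quot(R)$, $E=\emptyset$ and $\chi_G=\chi_{\rm st}=1$, and $\D$ is the Dedekind different (Lemma \ref{hyp}, Proposition \ref{values}). So (iii) contains Theorem \ref{FWthm}, without its hypotheses on units and separability. If the group moves $k$, as is allowed in \cite{FW}, take $k^G$ as ground field. For an almost principal bundle the factors $\lambda_{\rm st}$ and $\D$ are trivial, and we recover the formula of \cite{Has1} for normal affine varieties.

Part (i) has no hypothesis, and it shows that $\omega_{A,G}$ is independent of $\tilde G$. The hypothesis of (ii) cannot be omitted: if $\mathbb G_m$ acts on $k[x,y]$ by scalars, then $R=k$, whereas $(\omega_{A,G})^G=H^0(\mathbb P^1,\omega)=0$. We do not describe $\omega_R$ when $K\neq\Quot(R)$.
\end{rem}

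Now let $A=\Sym(V^*)$ for a $G$-module $V\ne0$, and consider
\\[2mm]
{\bf Hypothesis} ($\mathcal{NE}$): $K=\Quot(R)$, and there is no exceptional prime.
\\[2mm]
It holds for every $V$ if the character group $\Hom(G,\mathbb G_m)$ is finite (Lemma \ref{hyp}), for example if $G$ is finite, semisimple or unipotent. Homogeneous generators have characters as their cocycles, and $\chi_A=\det_V^{-1}$. So Theorem \ref{main} becomes a criterion of Watanabe type:

\begin{cor}
Under ($\mathcal{NE}$), the ring $R$ is quasi-Gorenstein if and only if $\det_V=\chi_G^{-1}\chi_{\rm st}\chi_\D$.
\end{cor}

Let $-a(R)$ be the least degree occurring in $\omega_R$. Knop \cite{Knop} proved $a(R)\le-d$ for semisimple groups in characteristic zero. For finite groups $G\subseteq\GL(V)$, Goel, Jeffries and Singh \cite{GJS} proved $a(R)\le-n$, with equality exactly for the subgroups of $\SL(V)$ without pseudo-reflections. Hashimoto \cite{Has2} asked whether their results persist for finite group schemes. Call a finite subgroup scheme of $\GL(V)$ \emph{small} if it acts freely on $V$ outside codimension two.

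\begin{thm}\label{ainv}
Under ($\mathcal{NE}$) we have $a(R)\le-d$. Moreover the following are equivalent:
\begin{enumerate}
\item $a(R)=-d$;
\item $R=\Sym(W)^G$ for a $G$-submodule $W\subseteq V^*$ such that the image $\bar G$ of $G$ in $\GL(W^*)$ is finite and small, and $\det W\cong\lambda_{\bar G}$.
\end{enumerate}
\end{thm}

For finite $G$ we have $d=n$, which forces $W=V^*$. This answers Hashimoto's question:

\begin{cor}
Every finite subgroup scheme $G\subseteq\GL(V)$ satisfies $a(R)\le-\dim V$. Equality holds if and only if $G$ is small and $\det V^*\cong\lambda_G$.
\end{cor}

One might hope that exceptional primes can be ignored when $G$ is reductive. In characteristic zero this is so: $R$ has rational singularities \cite{Boutot}, so if $K=\Quot(R)$, then $\omega_R\subseteq\omega_{O_P}$ for all $P$, and hence $\omega_R\cong(\omega_{A,G})^G$. In characteristic $p$ this fails, and so does even Kempf's bound $a(R)\le0$ from \cite{Kempf}.

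\begin{prp}\label{GL2}
Let ${\rm char}(k)=p>0$ and let $q>2$ be a power of $p$. There is a $9$-dimensional module for $G=\GL_2$ with the following properties. The action is free outside codimension two, the generic orbits are closed, and $K=\Quot(R)$. The ring $R$ is a $5$-dimensional hypersurface with $a(R)=q-11$, and $(\omega_{A,G})^G\subsetneq\omega_R$.
\end{prp}

\section{The field of invariants and primes of height one}

Let $\rho:A\to k[G]\otimes A$ be given by $\rho(a)(g,x)=a(gx)$, and let $\Q$ be the total quotient ring of $k[G]\otimes A$. Both $\rho$ and the inclusion $A\subseteq k[G]\otimes A$ are flat, so they extend to maps $L\to\Q$. By definition $K=\{a\in L\mid\rho(a)=a\}$. More generally, a rational section of a $(G,A)$-module is \emph{invariant} if its two pull-backs agree over $\Q$.

Operations which commute with these two flat base changes preserve equivariance. Thus torsion submodules of $(G,A)$-modules are $G$-stable, which justifies the action on $\bar S$ and $N$. Fitting ideals of finitely generated $(G,A)$-modules are $G$-stable. So are products, finite intersections, quotients $(I:J)$ and divisorial closures $\overline I$ of $G$-stable fractional ideals. In particular the ideal of denominators of an element of $K$ is $G$-stable.

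The next two lemmas are a form of Rosenlicht's theorem; for finite $G$ compare \cite[\S2]{Brion1}. We include proofs because $G$ may be non-reduced and $k$ imperfect.

\begin{lemma}\label{artin}
The map $L\otimes_KL\to\Q$, $a\otimes b\mapsto\rho(a)b$, is injective.
\end{lemma}

\begin{proof}
We use Artin's argument. Suppose that $\sum_{i=1}^m\rho(a_i)b_i=0$, with the $a_i$ linearly independent over $K$, with $b_1=1$ and with $m$ minimal. Pull this relation back along the flat maps $G\times G\times X\to G\times X$ which send $(g,h,x)$ to $(gh^{-1},hx)$ and to $(g,x)$. Subtracting gives $\sum_{i\ge2}a_i(gx)(b_i(hx)-b_i(x))=0$, that is,
$$\sum_{i\ge2}\rho(a_i)\otimes(\rho(b_i)-b_i)=0$$
in $\Q\otimes_L\Q$, a subring of the total quotient ring of $G\times G\times X$. By minimality $\rho(a_2),\dots,\rho(a_m)$ are linearly independent over $L$. So all $b_i$ lie in $K$, and $\rho(\sum a_ib_i)=0$, a contradiction.
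\end{proof}

A \emph{model} is a regular integral affine scheme $Y$ of finite type over $k$ with function field $K$. Let $U_Y\subseteq X$ be the dense open set on which the rational map $\pi:X\dashrightarrow Y$ is defined and flat. It is $G$-stable, because ideals of denominators are stable and flatness can be tested after either of the faithfully flat maps $G\times X\to X$.

\begin{lemma}\label{graph}
Let $Y$ be a model and $U\subseteq U_Y$ a dense $G$-stable open set. Then:
\begin{enumerate}
\item $\Gamma\cap(U\times U)=U\times_YU$;
\item the orbit map $G_L\to U\times_Y\Spec L$ of the generic point is flat, and $\dim G-\dim S_L=n-d$.
\end{enumerate}
\end{lemma}

\begin{proof}
For affine open $U_1\subseteq U$, the ring $\OO(U_1)\otimes_{k[Y]}L$ is a subring of $L\otimes_KL$. So the orbit map is schematically dominant by Lemma \ref{artin}. The generic fibre of the flat projection $U\times_YU\to U$ is schematically dense, and (i) follows.

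An orbit map is the faithfully flat map $G_L\to G_L/S_L$ followed by an immersion \cite[III, \S3, 5.2]{DG}. Here the immersion is schematically dominant, hence open. Since $U\times_Y\Spec L$ has pure dimension $n-d$, we get (ii).
\end{proof}

The following fact about valuations is classical.

\begin{lemma}\label{valuation}
For each $P\in\Spec_1(A)$, the ring $O_P$ is a local ring of some model $Y$, and then $P\in U_Y$.
\end{lemma}

\begin{proof}
If $O_P=K$, any model will do. Otherwise $O_P$ is a discrete valuation ring; let $\kappa$ be its residue field. Elements of $A_P$ whose residues are algebraically independent over $\kappa$ are algebraically independent over $K$. Hence ${\rm trdeg}_k\kappa\ge(n-1)-(n-d)=d-1$. Choose a finitely generated normal subalgebra $B\subseteq O_P$ with quotient field $K$, containing $d-1$ elements with algebraically independent residues. The centre of $O_P$ in $B$ has height one, so $O_P$ is the localization of $B$ there. Let $Y$ be a regular affine neighbourhood of the centre. In both cases $A_P$ is torsion free, hence flat, over $O_P$.
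\end{proof}

\section{Relative Invariants}

{\bf In Lemma \ref{krull} and Proposition \ref{ch} we assume that $K=\Quot(R)$.}

\begin{lemma}\label{krull}
\begin{enumerate}
\item $R$ is a Krull domain. If $P\notin E$, then $O_P=R_{P\cap R}$. Every $Q\in\Spec_1(R)$ has the form $P\cap R$.
\item There is $0\ne r\in R$ such that $\Spec R_r$ is a model and $A_r$ is flat over $R_r$.
\item $E$ is finite, and it is the set of minimal primes of a $G$-stable divisorial ideal.
\end{enumerate}
\end{lemma}

\begin{proof}
(i): We have $R=A\cap K=\bigcap_PO_P$, so $R$ is a Krull domain. Every $R_Q$ occurs in any defining family of discrete valuation rings \cite[Theorem 12.3]{Mat}. If $P\cap R=0$, then $O_P=K$. If $Q=P\cap R$ has height one, then $R_Q\subseteq O_P\ne K$, so $R_Q=O_P$.

(ii): Take a finitely generated subalgebra $B\subseteq R$ with quotient field $K$. Choose $0\neq r\in B$ such that $B_r$ is regular and $A_r$ is free over $B_r$. By faithful flatness $R_r=A_r\cap K=B_r$.

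(iii): By going-down every exceptional prime contains $r$, so $E$ is finite. For $P\in E$ the divisorial ideal $\overline{(P\cap R)A}$ is $G$-stable. Its minimal primes are exceptional, and $P$ is one of them. Now intersect these ideals.
\end{proof}

By (ii), an element $0\ne\tau\in\omega_K$ generates $\omega_{R_Q}$ for all but finitely many $Q$. Hence $\omega_R=I\tau$ for a divisorial fractional ideal $I$ of $R$, and $(\omega_R)_Q=\omega_{R_Q}$. If $A$ is factorial, then by (iii) $G$ acts on $A_f=\bigcap_{P\notin E}A_P$. The next construction is the one used for finite groups by Nakajima \cite{Nak} and in \cite{FW}.

\begin{prp}\label{ch}
Let $A$ be factorial. For a divisorial fractional ideal $I$ of $R$ write $\overline{IA_f}=aA_f$, and let $\chi_a$ be the cocycle of $a$. Then ${\rm cl}(I)\mapsto[\chi_a]$ is an injective homomorphism ${\rm ch}:{\mathcal C}_R\to H^1(G,U(A_f))$.
\end{prp}

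\begin{proof}
The ideal $aA_f$ is $G$-stable, so $\chi_a$ is defined, and $[\chi_a]$ does not depend on the generator. Let $P\notin E$ and $Q=P\cap R$. Then $\nu_P(a)=0$ if $Q=0$, and $\nu_P(a)=e(P|Q)\,\nu_Q(I)$ otherwise, where $e(P|Q)$ is the ramification index. So the map is multiplicative, and it is trivial on principal ideals. If $[\chi_a]=1$, we can choose $a\in K$. Then $\nu_Q(a)=\nu_Q(I)$ for all $Q$ by Lemma \ref{krull}(i), and $I=aR$.
\end{proof}

\begin{lemma}\label{hyp}
We have $K=\Quot(R)$ and $E=\emptyset$ in each of the following cases:
\begin{enumerate}
\item $G$ is finite;
\item $A=\Sym(V^*)$ with linear action, and $\Hom(G,\mathbb G_m)$ is finite.
\end{enumerate}
\end{lemma}

\begin{proof}
(i): Here $A$ is integral over the normal domain $R$ \cite[III, \S2, 6.1]{DG}. So every element of $L$ has a denominator in $R$, and going-down holds.

(ii): Let $m$ be the order of the character group, and let $bA\ne0$ be a $G$-stable ideal. Then $\rho(b)=ub$, and comparing degrees gives $u\in k[G]$. Thus $u$ is a character and $b^m\in R$. Applied to ideals of denominators, this gives $K=\Quot(R)$. Suppose that $Q=P\cap R\ne0$, and write $\overline{QA}=bA\subseteq P$. Then $Q^m\subseteq b^mA\cap R=b^mR\neq R$. So $Q$ lies in a prime of height one, and $P\notin E$.
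\end{proof}

\section{The Different and Quasi-Gorenstein Rings of Invariants}

We use the fact that a group scheme of finite type over a field is a local complete intersection \cite[VII$_{\rm B}$, 5.5.1]{SGA}. Consequently a flat closed subgroup scheme of a smooth group scheme over a noetherian base is regularly embedded.

\begin{lemma}\label{mu}
\begin{enumerate}
\item For $P\in\Spec_1(A)\cup\{0\}$, the module $N_P$ is free of rank $\dim\tilde G-\dim G+n-d$.
\item Let $P\in\Spec A$. If $\gamma:G\times X\to\Gamma$ is flat at $(e,P)$, then $\mu_P$ is bijective. This applies to $P=0$.
\item The fractional ideal $\D$ is $G$-stable.
\end{enumerate}
\end{lemma}

\begin{proof}
(i): Over $A_P$, which is a field or a discrete valuation ring, the closure of the subgroup $S_L$ is a flat subgroup scheme. So it is regularly embedded in $\tilde G_{A_P}$, of codimension $\dim\tilde G-\dim S_L$. Now use Lemma \ref{graph}(ii).

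(ii): The immersion $S\subseteq\tilde G\times X$ is obtained from $G\times X\subseteq\tilde G\times\Gamma$ by base change along the diagonal $X\to\Gamma$. The ideal of a flat subscheme commutes with base change. Moreover $S$ is flat over $X$ at $(e,P)$, so its local ring there has no $A$-torsion and agrees with that of $\bar S$. Hence $\mu_P$ is bijective. For $P=0$ flatness is given by Lemma \ref{graph}.

(iii): We have $\D=(\overline{{\rm Fitt}_0(\ker\mu)}:{\rm Fitt}_0(\coker\mu))$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(i): Let $Y$ be a model. Let $U\subseteq U_Y$ be the set of points at which $X$ is a local complete intersection and $N$ is free. This set is open. It is $G$-stable, since both maps $G\times X\to X$ are flat with local complete intersection fibres. By Lemma \ref{mu}(i) it contains all primes of height one in $U_Y$.

Embed $X$ equivariantly in a finite dimensional $G$-module $V$. The graph of $\pi$ is a regular immersion of $U$ in the regular scheme $V\times Y$. Its conormal bundle $\T$ has rank $\dim V+d-n$. The adjunction isomorphism
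\begin{equation}\label{adj}
\pi^*\omega_Y\cong\omega_U\otimes(\det V^*)^{-1}\otimes\det\T
\end{equation}
is natural and compatible with extension of scalars, so it is $G$-equivariant.

Next consider the immersions
$$Z_1:=G\times U\ \hookrightarrow\ Z_2:=\tilde G\times(U\times_YU)\ \hookrightarrow\ Z_3:=\tilde G\times V\times U,$$
with composite $(g,u)\mapsto(g,gu,u)$. They are equivariant for the action $h(g,v,u)=(hgh^{-1},hv,hu)$, and so is the section $u\mapsto(e,u,u)$. We restrict their conormal sheaves to this section.

The conormal sheaf of $Z_1\subseteq Z_2$ restricts to $M|_U$, by Lemma \ref{graph}(i). The immersion $Z_2\subseteq Z_3$ is the pull-back of $U\subseteq V\times Y$ along the flat map $(g,v,u)\mapsto(v,\pi(u))$, so its conormal sheaf restricts to $\T$. Let $\E$ be the restriction of the conormal sheaf of $Z_1\subseteq Z_3$. We get an equivariant exact sequence
\begin{equation}\label{seq}
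\T\to\E\to M|_U\to0.
\end{equation}

There is a second factorization $Z_1\subseteq G\times V\times U\subseteq Z_3$. Both of these immersions are regular, the first being a section of a smooth morphism. This gives an equivariant exact sequence of vector bundles
\begin{equation}\label{seq2}
0\to N_G\otimes\OO_U\to\E\to V^*\otimes\OO_U\to0.
\end{equation}
Therefore, by Lemma \ref{mu},
$$\rk\E-\rk\T=\dim\tilde G-\dim G+n-d=\rk M.$$
It follows that the first map of (\ref{seq}) is injective. Composing the second with $\mu$, we obtain an equivariant complex of vector bundles
$$0\to\T\to\E\to N|_U\to0$$
with homology $0$, $\ker\mu$ and $\coker\mu$. On the dense $G$-stable open set where it is exact, it yields an equivariant isomorphism $\det\T\cong\det\E\otimes(\det N)^{-1}$.

Let $P\in U$ have height one, and let $T'$ and $N'$ be the kernel and image of $\E_P\to N_P$. Then $\det T'=\det\E_P\otimes(\det N')^{-1}$, while $T'/\T_P=(\ker\mu)_P$ and $N_P/N'=(\coker\mu)_P$. By the theory of elementary divisors and (\ref{seq2}), our isomorphism maps $\det\T_P$ onto
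$$P^{\delta_P}\cdot\det\E_P\otimes(\det N_P)^{-1}=\D_P\otimes\det V^*\otimes\det N_G\otimes(\det N_P)^{-1}.$$
Now $\det N_G\otimes(\det N)^{-1}=\lambda_G^{-1}\otimes\lambda_{\rm st}$. Inserting this in (\ref{adj}), we obtain at the generic point an equivariant isomorphism $\iota$, which maps $(\pi^*\omega_Y)_P$ onto $(\omega_{A,G})_P$ for all $P\in U$ of height one.

The construction is compatible with shrinking $Y$, and any two models have a common affine open subset. So $\iota$ does not depend on $Y$. Given any $P\in\Spec_1(A)$, we choose $Y$ as in Lemma \ref{valuation} and get the first assertion. The invariants of $L\otimes_K\omega_K$ form $\omega_K$, and $\omega_K\cap(A_P\otimes\omega_{O_P})=\omega_{O_P}$. This gives the second.

(ii): By Lemma \ref{krull} the set $E$ is finite and $\omega_R=\bigcap_{P\notin E}\omega_{O_P}$, so the formula follows from (i). An element $\tau\in\omega_K$ generates $\omega_R$ if and only if it generates $\omega_{O_P}$ for all $P\notin E$. By (i) this means that $\iota(\tau)$ generates $(\omega_{A,G})_P$ for these $P$.

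(iii): The product $\theta$ of the chosen generators of $\omega_A$, $\lambda_G^{-1}$, $\lambda_{\rm st}$ and $\D$ generates $\omega_{A,G}$ and has cocycle $\chi$. So $\omega_R\cong(A_f\theta)^G=(A_f)_{\chi^{-1}}\theta$. Write $\omega_R=I\tau$ and $\theta=a\,\iota(\tau)$ with $a\in L$. By (i) we have $\overline{IA_f}=aA_f$, and $\chi_a=\chi$ because $\iota(\tau)$ is invariant. Now apply Proposition \ref{ch}.
\end{proof}

\begin{prp}\label{values}
\begin{enumerate}
\item Suppose that every prime of height at most one lies in a $G$-stable open set which is a principal $G$-bundle over some scheme. Then $\D=A$ and $\lambda_{\rm st}\cong A$, so that $\omega_{A,G}\cong\omega_A\otimes\lambda_G^{-1}$.
\item If $G=\tilde G$ is smooth, then $M_P\cong\Omega^1_{A_P/O_P}$ for $P\in\Spec_1(A)$, and $(\ker\mu)_P$ is the torsion submodule of $M_P$.
\item If $G=\tilde G$ is a finite group, then $\lambda_G$ and $\lambda_{\rm st}$ are trivial and $\D$ is the Dedekind different of $A$ over $R$.
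\end{enumerate}
\end{prp}

\begin{proof}
(i): Over such an open set $\gamma$ is an open immersion into $\Gamma$, so Lemma \ref{mu}(ii) applies. Also $\bar S$ is the unit section there, so the natural map $N\to\tilde{\mathfrak g}^*\otimes A$ is bijective in height one.

(ii): In this case $Z_1\subseteq Z_2$ is a section of the projection $Z_2\to G\times U$, which is a base change of $\pi$. So $M|_U=\Omega^1_{U/Y}$. The statement on the kernel follows from Lemma \ref{mu}.

(iii): Here $N_G=0$ and $N=0$, so $\delta_P=\length\Omega^1_{A_P/O_P}$. The K\"ahler and Dedekind differents agree for finite, flat, generically \'etale local complete intersections \cite[\S10]{Kunz}, and $R\subseteq A$ is such an extension in height one.
\end{proof}

\begin{ex}
Let $\mathbb G_a$ act on $k[x,y]$ in characteristic $p$ by $x\mapsto x$, $y\mapsto y+t^px$. The Lie algebra acts trivially. The scheme $S$ is given by $xt^p=0$ and $\bar S$ by $t^p=0$. Thus $M=A\,dy$, $N=A\,t^p$ and $\mu(dy)=xt^p$. So $\D=x^{-1}A$ is not an integral ideal. The module $\omega_{A,G}$ is generated in degree one, in accordance with $R=k[x]$.
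\end{ex}

\section{The case of linear actions}

{\bf From now on $A=\Sym(V^*)$ for a $G$-module $V\neq0$.} The scalars commute with $G$, so $\omega_{A,G}=A\theta$ with $\theta$ homogeneous. If $K=\Quot(R)$, we obtain a model by inverting a homogeneous element in a finitely generated graded subalgebra of $R$. With this model the whole construction of $\iota$ is graded. Hence so are the isomorphisms of Theorem \ref{main}.

\subsection{The bound for the $a$-invariant}

Assume ($\mathcal{NE}$), so that $\omega_R\cong(A\theta)^G$. The formation of $R$, $K$ and $\omega_{A,G}$ commutes with passage to the algebraic closure of $k$. Hypothesis ($\mathcal{NE}$) is preserved, by incomparability for integral extensions. So we may assume that $k$ is algebraically closed.

Let $H$ be the identity component of $G_{\rm red}$, and put $R':=A^H$ and $K':=L^H$. The group $G_{\rm red}/H$ is finite. In characteristic $p$, a sufficiently high $p$-power of any $G_{\rm red}$-invariant is $G$-invariant, because the nilradical of $k[G]$ is nilpotent. Hence $K'/K$ is finite and $R'$ is the integral closure of $R$ in $K'$. It follows that $H$ also satisfies ($\mathcal{NE}$). Write $\omega_{A,H}=A\eta$ with $\eta$ homogeneous.

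For $P\in\Spec_1(A)$ put
$$C_P:=R'\otimes_RA_P\ \subseteq\ C:=K'\otimes_KL.$$
If $Q=P\cap R$, then $R'_Q$ is a semi-local principal ideal domain, finite and free over $R_Q=O_P$. So $C_P$ is finite and free over $A_P$. By Lemma \ref{artin}, the map $a\otimes b\mapsto\rho(a)b$ gives inclusions
$$C_P\subseteq k[G]\otimes A_P,\qquad C\subseteq k[G]\otimes L.$$
Let $\mathfrak n$ be the kernel of the multiplication map $C\to L$. Put $\Sigma:=\Ann_C(\mathfrak n)$ and $\Sigma_P:=\Sigma\cap C_P$. We give $k[G]$ degree zero.

\begin{prp}\label{factor}
\begin{enumerate}
\item Pull-back of differential forms identifies $\eta$ with a non-zero homogeneous element of $\Omega^d_{A/k}=A\otimes\bigwedge^dV^*$.
\item There is a homogeneous $0\ne\sigma\in k[G]\otimes A$ which generates every $\Sigma_P$, and $\deg\theta=\deg\eta+\deg\sigma$.
\end{enumerate}
In particular $-a(R)\ge\deg\theta\ge\deg\eta\ge d$.
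\end{prp}

\begin{proof}
(i): As $K'$ is the fixed field of the group of automorphisms $H(k)$, the extension $L/K'$ is separable. So $L\otimes_{K'}\omega_{K'}\to\Omega^d_{L/k}$ is injective. Put $O'_P:=A_P\cap K'$. By Theorem \ref{main}(i), $\eta$ generates $A_P\otimes\Omega^d_{O'_P/k}$ for every $P$. Hence its image has no pole in height one.

(ii): Duality for the finite extension $R_Q\subseteq R'_Q$ gives $\omega_{R'_Q}\cong\Hom_{R_Q}(R'_Q,\omega_{R_Q})$. Therefore
\begin{equation}\label{dual}
\omega_{R'_Q}\otimes_{R'_Q}C_P\cong\Hom_{A_P}(C_P,A_P\otimes\omega_{R_Q}),
\end{equation}
where $\omega_{R'_Q}$ is free of rank one. On both sides take the elements annihilated by $\mathfrak n\cap C_P$. This gives
$$(A_P\otimes\omega_{O'_P})\otimes_{A_P}\Sigma_P\cong A_P\otimes\omega_{O_P}.$$
All these maps are restrictions of one canonical isomorphism $L\eta\otimes_L\Sigma\cong L\theta$. Define $\sigma\in\Sigma$ by $\eta\otimes\sigma\mapsto\theta$. By Theorem \ref{main}(i), applied to $G$ and to $H$, this element generates every $\Sigma_P$. Hence $\sigma\in\bigcap_P(k[G]\otimes A_P)=k[G]\otimes A$. The isomorphism commutes with the action of the scalars $U(k)$, so $\sigma$ is homogeneous of degree $\deg\theta-\deg\eta$.
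\end{proof}

\subsection{The case of equality}

{\bf In the next three lemmas we assume that $a(R)=-d$.} Then $\deg\eta=d$ and $\deg\sigma=0$, that is, $\eta\in\bigwedge^dV^*$ and $\sigma\in k[G]$.

\begin{lemma}\label{linear}
$R'=\Sym(W)$ for a subspace $W\subseteq V^*$ of dimension $d$.
\end{lemma}

\begin{proof}
Let $W:=\{x\in V^*\mid x\wedge\eta=0\}$. The kernel of exterior multiplication by $\eta$ on $\Omega^1_{L/k}=L\otimes V^*$ is $L\otimes W$, and it is also $L\otimes\Omega^1_{K'/k}$. So $\dim W=d$. Choose a basis $x_1,\dots,x_n$ of $V^*$ such that $x_1,\dots,x_d$ span $W$. Then $\partial/\partial x_j$ vanishes on $R'$ for $j>d$.

For each $P$, the map $A_P\otimes\Omega^1_{O'_P/k}\to A_P\otimes W$ is bijective, since its $d$-th exterior power has image $A_P\eta$. Hence every $k$-derivation $R'\to A$ is the restriction of a unique operator $\sum_{i\le d}c_i\,\partial/\partial x_i$ with $c_i\in\bigcap_PA_P=A$. In particular a homogeneous derivation $R'\to A$ of degree less than $-1$ is zero.

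In characteristic zero we already have $R'\subseteq\Sym(W)$. In characteristic $p$ we know that
$$R'\subseteq k[x_1,\dots,x_d,x_{d+1}^q,\dots,x_n^q]$$
for $q=p$. Suppose this holds for some power $q\ge p$ of $p$. The derivations $\partial/\partial(x_j^q)$, $j>d$, have degree $-q<-1$, so they vanish on $R'$. Thus the inclusion holds for $pq$. By induction $R'\subseteq\Sym(W)$ in this case too.

Both rings have transcendence degree $d$. So each element of $W$ is algebraic over $K'$ and has a finite $H(k)$-orbit. Since $H$ is smooth and connected, it fixes $W$ pointwise.
\end{proof}

Let $F\subseteq\Hom(V,W^*)$ be the orbit of the projection $\phi:V\to W^*$ under $\phi\mapsto\phi\circ g$. It is a finite scheme, because $H$ fixes $\phi$, and $G\to F$ is faithfully flat. The subalgebra $k[F]\subseteq k[G]$ is generated by the functions $c_{ij}$ defined by
$$\rho(x_i)=\sum_{j=1}^nc_{ij}\otimes x_j\qquad(i\le d).$$
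Thus $C_P\subseteq k[F]\otimes A_P$ and $C\subseteq k[F]\otimes L$.

\begin{lemma}\label{equal}
$C=k[F]\otimes L$, and $C_P=k[F]\otimes A_P$ for every $P\in\Spec_1(A)$.
\end{lemma}

\begin{proof}
The group $G(k)$ normalizes $H$. So it acts on $C$ and $C_P$ through the first tensor factor, and compatibly on $k[F]$ by left translation. It is transitive on the points of $F$. By lying-over it is transitive on the maximal ideals of $C$, and on those of $C_P$.

By Lemmas \ref{graph}(ii) and \ref{krull}(ii), the ring $k[G]\otimes L$ is flat over $A\otimes_RL$, which is free over $C$. Hence $k[F]\otimes L$ is flat over $C$. Since $\mathfrak n=\Ann_C(\sigma)$ and $\sigma\in k[F]$, it follows that
$$\mathfrak n\cdot(k[F]\otimes L)=\Ann_{k[F]}(\sigma)\otimes L.$$
This ideal contains $\rho(x_i)-x_i=\sum_j(c_{ij}-c_{ij}(e))\otimes x_j$ for $i\le d$. The $x_j$ are linearly independent over $k$, so it contains all $c_{ij}-c_{ij}(e)$. Thus $C\to k[F]\otimes L$ is surjective modulo $\mathfrak n$. By transitivity it is surjective modulo every maximal ideal of $C$, and Nakayama's lemma gives the first claim.

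Now $C_P\subseteq k[F]\otimes A_P$ are free $A_P$-modules of the same rank. It suffices to show that the kernel $J$ of
$$C_P/PC_P\to k[F]\otimes k(P)$$
vanishes. By (\ref{dual}) the artinian ring $C_P/PC_P$ is Gorenstein. Consider its local factor belonging to the multiplication map onto $k(P)$. The socle of this factor is one-dimensional. It is spanned by the image of $\sigma$, since $\Sigma_P=A_P\sigma$ is a direct summand of the $A_P$-module $C_P$. If $J\neq0$, then $J$ meets this factor, by transitivity, and so contains the image of $\sigma$. But $\sigma$ is a non-zero element of $k[F]$, so it is non-zero in $k[F]\otimes k(P)$. Hence $J=0$.
\end{proof}

For $v\in V$ let $\partial_v$ denote the corresponding directional derivative on $A$.

\begin{lemma}\label{stable}
$W^\perp=\{v\in V\mid\partial_vR=0\}$. In particular $W$ is a $G$-submodule of $V^*$, and it is defined over the original ground field.
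\end{lemma}

\begin{proof}
The inclusion ``$\subseteq$'' follows from Lemma \ref{linear}. If $\partial_vR=0$, then $a\otimes b\mapsto\partial_v(a)b$ is a well defined $L$-linear map $C\to L$ of degree $-1$, which maps each $C_P$ into $A_P$. By Lemma \ref{equal} it maps $k[F]$ into the component of degree $-1$ of $\bigcap_PA_P=A$, which is zero. As $k[F]$ spans $C$, the map vanishes. So $\partial_vR'=0$ and $v\in W^\perp$.

Thus $W^\perp$ is the common kernel of the $G$-linear maps $V\to A$, $v\mapsto\partial_vr$, for $r\in R$. It suffices to take those $r$ which are defined over the original field.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ainv}]
The inequality is contained in Proposition \ref{factor}.

Suppose that $a(R)=-d$. By Lemmas \ref{linear} and \ref{stable} we have $R=\Sym(W)^G$ for a submodule $W$, and $F$ is the image $\bar G$ of $G$ in $\GL(W^*)$. In particular $\bar G$ is finite. Let $P'\in\Spec_1(R')$ and $P:=P'A$. By Lemma \ref{equal} the map $R'\otimes_k k(P)\to k[\bar G]\otimes k(P)$ is surjective. So the orbit map of the point $P'$ is a closed immersion, and its stabilizer is trivial. Hence $\bar G$ is small. These properties descend to the original field.

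To finish both implications, let $R=\Sym(W)^{\bar G}$ with $\bar G$ finite and small; then $\dim W=d$. The free locus in $W^*$ is a principal $\bar G$-bundle \cite[III, \S2, 6.1]{DG}. Theorem \ref{main} and Proposition \ref{values}(i) give
$$\omega_R\cong(\Sym(W)\otimes\det W\otimes\lambda_{\bar G}^{-1})^{\bar G},$$
with $\det W$ in degree $d$ and $\lambda_{\bar G}$ in degree zero. This module is non-zero in degree $d$ if and only if $\det W\cong\lambda_{\bar G}$.
\end{proof}

\subsection{An action with an exceptional prime}

Invariants of sums of natural $\SL_2$-modules and a Frobenius twist were used by Kohls \cite{Kohls} to produce rings which are not Cohen-Macaulay. We use a module of this type, together with one further coordinate.

\begin{proof}[Proof of Proposition \ref{GL2}]
Let $V$ consist of the tuples $(v_1,v_2,v_3,w,z)$, where the $v_i$ are columns of length two, $w$ is a row of length two and $z$ is a scalar. Writing $(\ )^{(q)}$ for the entrywise $q$-th power, define
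$$g(v_1,v_2,v_3,w,z):=\big(gv_1,\ gv_2,\ gv_3,\ w\,(g^{(q)})^{-1},\ \det(g)^{-1}z\big).$$
Put $\Delta_1:=\det(v_2,v_3)$, $\Delta_2:=\det(v_3,v_1)$ and $\Delta_3:=\det(v_1,v_2)$. The functions
$$a_i:=z\Delta_i,\qquad b_i:=w\,v_i^{(q)}\qquad(i=1,2,3)$$
are invariants of degrees $3$ and $q+1$. Let $B$ be the algebra they generate. From $\sum\Delta_iv_i=0$ we get
\begin{equation}\label{rel}
a_1^qb_1+a_2^qb_2+a_3^qb_3=0.
\end{equation}

Where $\Delta_3\ne0$, there is a unique $g$ which moves $(v_1,v_2)$ to the standard basis. This identifies $\{\Delta_3\neq0\}$ with $G\times\mathbb A^5$, and $a_1/a_3$, $a_2/a_3$, $a_3$, $b_1$, $b_2$ are coordinates on $\mathbb A^5$. Hence $K=\Quot(B)$ has transcendence degree $5$, and $R_{a_3}=B_{a_3}$. The orbits in $\{a_3\ne0\}$ are fibres of $V\to\Spec R$, so they are closed. The same holds for the indices $1$ and $2$.

The polynomial in (\ref{rel}) is irreducible, so $B$ is the hypersurface which it defines. The ideal $(a_1,a_2,a_3)$ has height two in the Cohen-Macaulay ring $B$. Therefore $R\subseteq\bigcap_iB_{a_i}=B$, that is, $R=B$. It follows that
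$$a(R)=(4q+1)-9-3(q+1)=q-11.$$

The common zero set of the $\Delta_i$ has codimension two, and $\lambda_G$ is trivial. So $\omega_{A,G}=\omega_A=A\theta$ by Proposition \ref{values}(i), with $\deg\theta=9$. As $\omega_R$ is generated in degree $11-q<9$, we get $(\omega_{A,G})^G\subsetneq\omega_R$.
\end{proof}

\begin{rem}
In this example $zA$ is the only exceptional prime, and $\theta$ transforms like $z^{q-2}$. So $\chi$ is a non-trivial character which becomes a coboundary over $A_z$. Theorem \ref{main}(iii) gives $\omega_R=R\cdot z^{2-q}\theta$, with a generator of degree $11-q$, in agreement with the direct computation. In particular $A_f$ cannot be replaced by $A$ in the quasi-Gorenstein criterion, even for linear actions of connected reductive groups.
\end{rem}

\end{document}
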